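# Learning Deterministic One-Counter Automata from Arbitrary Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that deterministic one-counter automata (DOCAs) can be learned in polynomial time from membership queries and ordinary equivalence queries. The result covers the full class, including automata with $\varepsilon$-transitions. The previous polynomial-time algorithm, due to Mathew, Penelle and Sreejith, needs a teacher who always returns a minimal counterexample.

For a target of size $n$, our hypotheses have $O(n^4)$ states, improving on $O(n^{10})$. The number of equivalence queries does not depend on the lengths of the counterexamples. We also prove that a polynomial loss in size is unavoidable: unless $\mathsf P=\mathsf{NP}$, no polynomial-time learner or minimisation algorithm achieves $O(n^{2-\eta})$ states for any $\eta>0$.

## 1 Introduction

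In active learning, a learner identifies an unknown language by questioning a teacher. Angluin [1] showed that finite automata are learnable in polynomial time from a *minimally adequate teacher*, who answers membership queries and meets each wrong hypothesis with a counterexample of its own choosing. This freedom matters in applications, where counterexamples come from testing or sampling and are seldom the shortest ones.

### Our contribution

A deterministic one-counter automaton (DOCA) is a finite automaton with a counter that can be tested for zero. Mathew, Penelle and Sreejith [8] gave a polynomial-time learner for DOCAs, called $\mathrm{OL}^*$, on the assumption that every counterexample is minimal. We remove this assumption.

**Theorem 1.** *There is a deterministic algorithm that, given only the alphabet $\Sigma$, learns any DOCA language $L\subseteq\Sigma^*$ from membership queries and equivalence queries with arbitrary counterexamples. Let $n$ be the least size of a DOCA for $L$, and let $m$ be the length of the longest counterexample received.*

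1. *The running time is polynomial in $n$, $|\Sigma|$ and $m$.*
2. *The algorithm asks $O(n^{11}|\Sigma|)$ equivalence queries and $\mathrm{poly}(n,|\Sigma|)\cdot\log(m+2)$ membership queries.*
3. *Every hypothesis is a DOCA of size at most $424n^4$.*

*The same holds, with targets and hypotheses in the subclass, for real-time DOCAs and for DOCAs with simple resets.*

DOCAs with simple resets are the model of [8]. Our general model also has the modular resets of Böhm, Göller and Jančar [3], and is polynomially equivalent to the DOCAs with $\varepsilon$-transitions of Valiant and Paterson [13]. An extension of $\mathrm{OL}^*$ to modular resets is mentioned in [8] without proof.

The running time of $\mathrm{OL}^*$ depends on the large polynomial that bounds the length of a word distinguishing two DOCAs. The proof of Theorem 1 does not use that bound.

For finite automata, Angluin's algorithm returns a minimal machine. For DOCAs, one cannot even come close.

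**Theorem 2.** *Let $\eta>0$, and let the alphabet be part of the input. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm converts every real-time DOCA into an equivalent DOCA with $O(n^{2-\eta})$ states, where $n$ is the least size of an equivalent real-time DOCA. Under the same assumption, no polynomial-time learner for DOCAs uses only hypotheses of size $O(n^{2-\eta})$, even if all counterexamples are minimal.*

The best exponent for the output size therefore lies between $2$ and $4$. We do not determine it.

### Literature review

Berman and Roos [2] announced in 1987 that DOCAs are polynomially learnable from a minimally adequate teacher, along with a polynomial-time equivalence test. Böhm et al. [3] report that the proofs of the equivalence claim were not exact enough to be verified. Bruyère, Pérez and Staquet [4] report similar difficulties with the later learner of Fahmy and Roos [5], and state that they know of no learner for the general class. The problem is treated as open in [8]. Theorem 1 confirms the statement announced in [2] and uses nothing from that paper.

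Neider and Löding [11] learn visibly one-counter automata, and Bruyère et al. [4] learn real-time ones. Both algorithms use additional types of queries and take exponential time in the worst case. The methods of [9] and [7] rely on counter-value queries, together with SAT solving and state merging, respectively.

The closest work is [8], from which we take three ideas: cutting a finite automaton at a border, trying several candidate pumps at each border state, and identifying pumped sequences up to a shift. The first step of Lemma 7 is the overlap argument of that paper. The cutting arguments of Lemma 6 are classical [13], and binary search on counterexamples is due to Rivest and Schapire [12].

On the hardness side, Gauwin, Muscholl and Raskin [6] used graph colouring to show that visibly pushdown automata are hard to minimise, even within a constant factor. Exact minimisation is also hard for visibly one-counter automata [10]. In those models the input dictates the stack operations, whereas Theorem 2 must rule out every possible use of the counter.

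### Organisation

Section 2 fixes the definitions, and Section 3 explains the approach. Section 4 develops the tools. Section 5 presents the algorithm and proves Theorem 1. Section 6 proves Theorem 2, and Section 7 lists open questions.

## 2 Preliminaries

We write $[i,j]$ for an interval of integers. For a word $u$ and $0\le s\le t\le|u|$, the factor $u[s,t]$ consists of the letters $s+1,\dots,t$. Fix an order on $\Sigma$. We write $u\prec v$ if $u$ is shorter than $v$, or if they have the same length and $u$ is lexicographically smaller. If $u\prec v$, then $\alpha u\beta\prec\alpha v\beta$ for all words $\alpha,\beta$.

### 2.1 Deterministic one-counter automata

**Definition 3.** A *DOCA* is a tuple $\mathcal A=(Q,\iota,F,\delta_0,\delta_1)$ with a finite set of states $Q$, an initial state $\iota$ and accepting states $F\subseteq Q$. For $q\in Q$ and $a\in\Sigma$:

- $\delta_0(q,a)$ is a pair in $Q\times\{0,1\}$;
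- $\delta_1(q,a)$ is either a pair in $Q\times\{-1,0,1\}$ or a *reset table* $(g_0,\dots,g_{\pi-1})\in Q^\pi$ with $\pi\ge1$.

The *size* of $\mathcal A$ is the maximum of $|Q|$ and the lengths of its tables.

A configuration is a pair $(q,c)\in Q\times\mathbb N$. On reading $a$, the automaton applies $\delta_0(q,a)$ if $c=0$, and $\delta_1(q,a)$ otherwise. A pair $(q',e)$ leads to $(q',c+e)$. A table leads to $(g_{c\bmod\pi},0)$. We write $\mathcal A(u)$ for the configuration reached on $u$ from $(\iota,0)$. The word $u$ is accepted if the state of $\mathcal A(u)$ is in $F$.

A DOCA has *simple resets* if all its tables have length $1$. It is *real-time* if it has no tables.

A step is *plain* if it starts from a positive counter and is not a reset. A run is plain if all its steps are. The *effect* of a run is its net change to the counter. If we add the same integer to all counter values of a plain run and they stay positive, we obtain another plain run on the same word. We call this *shifting* the run.

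**Proposition 4** (Böhm, Göller and Jančar [3]).

1. *DOCAs with $\varepsilon$-transitions and DOCAs with reset tables can be translated into each other with a polynomial change in size.*
2. *Two inequivalent DOCAs are distinguished by a word whose length is polynomial in their sizes and $|\Sigma|$.*

In [3], tables are attached to states rather than transitions, which costs at most one extra state per table. By item 1, Theorem 1 gives a polynomial-time learner for DOCAs with $\varepsilon$-transitions. Our explicit exponents refer to Definition 3. Item 2 is used only to simulate a teacher, in Section 6.

### 2.2 Active learning paradigm

The teacher knows a language $L$. A *membership query* asks whether a word belongs to $L$. An *equivalence query* presents a DOCA $\mathcal B$. The teacher accepts it if it recognises $L$, and otherwise returns any word on which $\mathcal B$ and $L$ disagree.

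A word $s$ *separates* $u$ from $v$ if exactly one of $us$ and $vs$ is in $L$. We write $u\equiv v$ if no word separates them. In Sections 3 to 5, $\mathcal A$ is a smallest DOCA for $L$ and $n$ is its size. Note that $\mathcal A(u)=\mathcal A(v)$ implies $u\equiv v$.

## 3 Discussion

### 3.1 Difficulty with arbitrary counterexamples

The algorithm $\mathrm{OL}^*$ begins by learning a finite automaton that is correct on all words up to a given length. Minimal counterexamples certify this: once a minimal counterexample is long, there is no short error.

An ordinary teacher offers no such certificate. If $L$ is not regular, every finite automaton errs on infinitely many words, so the teacher can keep a short error hidden indefinitely. Our learner therefore never assumes that any part of its hypothesis is correct.

### 3.2 Overview of the algorithm

The learner keeps a guess $N$ for $n$ and works as follows.

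1. *Building a finite automaton.* A breadth-first search finds words that are pairwise separated by the suffixes known so far. The words at a suitable depth $\Theta(N^3)$ form the border.
2. *Checking local minimality.* A border word need not be the least word reaching its configuration. However, it suffices to compare it with polynomially many words spliced from its own factors. Either this comparison yields a new suffix, or the word contains a high power of a short cycle that increases the counter.
3. *Guessing rules.* Pumping a candidate cycle gives sequences of words. The learner guesses that a letter turns one sequence into a shift of another, or makes it periodic. These guesses become counter updates and resets.
4. *Eliminating guesses.* Every counterexample, whatever its length, yields a new suffix, refutes a guess or discards a candidate. Each of these happens only polynomially often.

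## 4 Preliminary results

### 4.1 Locally minimal words

**Definition 5.** A *splice* of $u$ is a word $\alpha\gamma\beta$, where $\alpha$ is a prefix, $\gamma$ a factor and $\beta$ a suffix of $u$, each possibly empty. The word $u$ is *tight* if no splice $u'\prec u$ satisfies $\mathcal A(u')=\mathcal A(u)$.

A word $u$ has at most $(|u|+1)^4$ splices. In this subsection, we assume that $N\ge n$ and $u$ is tight, and we write $(q_t,h_t)=\mathcal A(u[0,t])$.

The counter rises by at most one per step. Hence, for $i\le h_t$, there is a last time up to $t$ at which the counter equals $i$, and it stays at least $i$ from then until $t$.

**Lemma 6.** *For all $0\le s\le t\le|u|$,*

1. $h_t\ge h_s-2N^2$, *and*
2. $t-s<N(h_t-h_s)+5N^3$.

*Proof.* We first show that every reset in the run is taken from a counter value of at most $N^2$. Suppose a table of length $\pi$ is applied at time $t$, with $h_t>N^2\ge N\pi$. For $i\in[1,h_t]$, let $\tau_i$ be the last time up to $t$ with counter value $i$. There are $i<j$ with $q_{\tau_i}=q_{\tau_j}$ and $i\equiv j\pmod\pi$.

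Delete the factor $u[\tau_i,\tau_j]$. The run from $\tau_j$ to $t$ is shifted down by $j-i$ and stays positive, so the reset has the same outcome. We obtain a shorter splice reaching $\mathcal A(u)$, a contradiction.

Next we show that $h_t\ge h_s-N^2$ if no reset occurs between $s$ and $t$. Suppose otherwise. For each of the $N^2+1$ positive values $i\in[h_s-N^2,h_s]$, let $\alpha_i$ be the last time up to $s$, and $\beta_i$ the first time from $s$ onwards, with counter value $i$. The counter is at least $i$ throughout $[\alpha_i,\beta_i]$.

There are $i<j$ with $q_{\alpha_i}=q_{\alpha_j}$ and $q_{\beta_i}=q_{\beta_j}$. Shifting the run between $\alpha_j$ and $\beta_j$ down by $j-i$ shows that the shorter splice
$$u[0,\alpha_i]\;u[\alpha_j,\beta_j]\;u[\beta_i,|u|]$$
reaches $\mathcal A(u)$, again a contradiction.

This proves item 1 when no reset occurs between $s$ and $t$. If one does, applying both bounds to the first such reset gives $h_s\le2N^2$, and item 1 follows.

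For item 2, no configuration repeats in the run, since otherwise a factor could be deleted. By item 1, the counter values between times $s$ and $t$ lie in $[h_s-2N^2,h_t+2N^2]$. Thus $t-s+1\le N(h_t-h_s+4N^2+1)$. ∎

**Lemma 7.** *Let $|u|\ge24N^3$, and let $x$ be the prefix of $u$ of length $10N^3$. There are words $y,z$, a configuration $(q,c)$ and an integer $d$ such that*

1. $u=xy^{3N}z$ *and* $1\le d\le|y|\le N$,
2. $c>3N^2$, *and*
3. $\mathcal A(xy^kz)=(q,c+kd)$ *for all* $k\ge0$.

*Proof.* Put $X=10N^3$ and $H=h_{|u|}$. Lemma 6 gives $h_X>5N^2$, $H>19N^2$, and $h_t>3N^2$ for all $t\ge X$. In particular, the run is plain from time $X$ onwards.

We use the following *exchange property*. Consider two factors of $u$ whose runs are plain and have the same first state, last state and effect. Suppose each run stays positive when shifted to the starting value of the other. Then the two factors are equal. Otherwise, replacing the larger by the smaller would give a splice $u'\prec u$ reaching $\mathcal A(u)$.

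*Step 1: a period.* For $i\in[1,H]$, let $\tau_i$ be the last time with counter value $i$. Put $M=H-N^2-1$. There are $i<j$ in $[1,N^2+1]$ with $q_{\tau_i}=q_{\tau_j}$ and $q_{\tau_{i+M}}=q_{\tau_{j+M}}$. The runs on $u[\tau_i,\tau_{i+M}]$ and $u[\tau_j,\tau_{j+M}]$ have effect $M$ and never go below their starting values. By the exchange property, these factors are equal.

Regard a plain step as a pair consisting of a state and a letter. The sequence of steps then has period $p=\tau_j-\tau_i$ on the interval $I=[\tau_i,\tau_{j+M}]$. Any $p$ consecutive steps in $I$ form a cycle of effect $j-i>0$. By Lemma 6, $\tau_j<7N^3$ and $|u|-\tau_{j+M}<6N^3$. Therefore $p<7N^3$, and $I$ contains $[7N^3,18N^3]$.

*Step 2: a short period.* Choose times $s<s+\ell$ in $[X,X+N]$ with $q_s=q_{s+\ell}$. The factors $u[s,s+p]$ and $u[s+\ell,s+\ell+p]$ lie in $I$, and both are cycles at $q_s$ of effect $j-i$. Each run starts above $3N^2$ and falls at most $2N^2$ below its starting value. By the exchange property, the factors are equal.

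Extend the steps in $I$ to a bi-infinite sequence of period $p$. This sequence agrees with its translate by $\ell$ at $p$ consecutive positions, and hence everywhere. So any $\ell$ consecutive steps form a cycle, and all these cycles have the same effect $d$. Summing over $p\ell$ steps gives $pd=\ell(j-i)$. Thus $1\le d\le\ell\le N$.

*Step 3: pumping.* Let $y=u[X,X+\ell]$. Since $X+3N\ell\le13N^3$, we can write $u=xy^{3N}z$. Shifting the run on $y$ gives $\mathcal A(xy^k)=(q_X,h_X+kd)$ for all $k\ge0$.

The run on $z$ within $u$ is plain, starts in $q_X$, and falls at most $2N^2$ below its starting value. As $h_X>5N^2$, it can be shifted to start at any $h_X+kd$, and it then stays above $3N^2$. Take $(q,c)=\mathcal A(xz)$. ∎

### 4.2 A provisional behavioural DFA

From now on, $N\ge1$ is arbitrary. The learner keeps a finite set $S$ of suffixes. We write $u\approx v$ if no word of $S$ separates $u$ from $v$. This relation can be tested by membership queries.

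Put $D=48N^3$. We build a prefix-closed set $T$ by breadth-first search from $T=\{\varepsilon\}$. The words $ta$, with $t\in T$, $|t|<D$ and $a\in\Sigma$, are examined in increasing $\prec$-order:

- If $ta\approx t'$ for some $t'$ already in $T$, set $t\cdot a=t'$.
- Otherwise, add $ta$ to $T$ and set $t\cdot a=ta$.

For $|v|\le D$, let $[v]\in T$ be the state that this partial DFA reaches on $v$ from $\varepsilon$. Since $t\cdot a\preceq ta$, induction shows that $[v]$ is defined and that $[v]\preceq v$. Also, $[t]=t$ for $t\in T$.

The words of $T$ are pairwise separated, so they reach distinct configurations, each with counter value at most $D$. Hence $|T|\le n(D+1)$.

Choose $R\in[24N^3,48N^3]$ so that $T$ has as few words of length $R$ as possible. These are the *border words*. By averaging, there are at most $2n$ of them. The words of $T$ that are shorter than $R$ are the *inner words*.

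**Lemma 8** (Refine). *Suppose we are given either*

1. *a word $v$ with $|v|\le D$ and a word $s$ separating $v$ from $[v]$, or*
2. *a word $u\in T$ and a splice $v\prec u$ with $v\approx u$.*

*Then we can find a suffix whose addition to $S$ splits a $\approx$-class of words of length at most $D$.*

*Proof.* In case 1, let $v_i=v[0,i]$ and $s_i=v[i,|v|]\,s$. The words $[v_i]s_i$ for $i=0$ and $i=|v|$ differ in membership. Binary search finds two consecutive indices $i,i+1$ for which they differ. Let $t=[v_i]$, and let $a$ be the $(i+1)$-th letter of $v$. Then $s_{i+1}$ separates $ta$ from $t\cdot a$, although $ta\approx t\cdot a$.

In case 2, we have $[v]\preceq v\prec u$. So $[v]$ and $u$ are distinct words of $T$, and some $s\in S$ separates them. Since $v\approx u$, this word $s$ also separates $v$ from $[v]$, and case 1 applies. ∎

We call the procedure that finds this suffix and adds it to $S$ **Refine**. If a word $u\in T$ has no splice as in case 2, then it is tight.

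### 4.3 Winning candidates

A *candidate* for a border word $u$ is a factorisation $u=xy^{3N}z$ with $|x|=10N^3$ and $1\le|y|\le N$. Each border word has at most $N$ candidates. For a given candidate, we write
$$\langle w,k\rangle=xy^kzw,\qquad\text{so that}\qquad\langle\varepsilon,3N\rangle=u.$$

Each candidate carries a prefix-closed set of words $W$, initially $\{\varepsilon\}$. A pair $(w,a)\in W\times\Sigma$ has two kinds of *rules*.

- A *shift rule* $(w',j)$, with $w'\in W$ and $j\in[-2N,2N]$, asserts that $\langle wa,k\rangle\equiv\langle w',k+j\rangle$ for all $k\ge2N$.
- A *reset rule* $\pi\in[1,N]$ asserts that $\langle wa,k\rangle\equiv\langle wa,k\bmod\pi\rangle$ for all $k\ge2N$.

The learner marks a rule as *refuted* only when it has a witness that the assertion is false. If all rules for $(w,a)$ are refuted, it adds $wa$ to $W$. This creates the true rule $(wa,0)$, so every pair always has an unrefuted rule.

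A candidate is *live* until it is discarded. It is *discarded* in two situations:

- **(D1)** $|W|$ exceeds $N|y|$.
- **(D2)** The learner finds $w\in W$ and $k\ge0$ such that exactly one of $\langle w,k\rangle$ and $\langle w,0\rangle$ is in $L$.

For a live candidate, $w\in W$ implies $|wa|\le|W|\le N|y|$. Consequently,
$$|\langle wa,k\rangle|\le R-(N+1)|y|+N|y|<R\qquad\text{for all }k<2N.\tag{1}$$
In particular, $[\langle wa,k\rangle]$ is an inner word for all $k<2N$.

**Lemma 9.** *If $N\ge n$, then every tight border word has a candidate that is never discarded.*

*Proof.* Take the factorisation and the values $q,c,d$ from Lemma 7. Let $|w|\le Nd$. Since $c>3N^2$, the run on $w$ from $(q,c+kd)$ stays positive until its first reset, if it has one. The transitions used up to and including that reset do not depend on $k$.

Call $w$ *reset-free* if there is no such reset. In that case,
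$$\mathcal A(\langle w,k\rangle)=(q_w,\;c+kd+e_w)\qquad\text{for all }k\ge0,$$
for some state $q_w$ and some integer $e_w$ with $|e_w|\le|w|$. The *type* of $w$ is $(q_w,e_w\bmod d)$. There are at most $Nd$ types.

We show by induction that the words of $W$ are reset-free and have pairwise distinct types. This holds initially. Suppose $wa$ is about to be added. Then $|wa|\le|W|\le Nd$, and all rules for $(w,a)$ are false.

If the last step of $wa$ applies a table of length $\pi$, then $\mathcal A(\langle wa,k\rangle)$ depends only on $k\bmod\pi$. The reset rule $\pi$ is then true, a contradiction. So $wa$ is reset-free.

If $wa$ has the same type as some $w'\in W$, put $j=(e_{wa}-e_{w'})/d$. Then $j$ is an integer with $|j|\le2N$, and $\mathcal A(\langle wa,k\rangle)=\mathcal A(\langle w',k+j\rangle)$ for all $k\ge2N$. The shift rule $(w',j)$ is then true, again a contradiction. This completes the induction.

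It follows that $|W|\le Nd\le N|y|$, which excludes (D1). The state reached on $\langle w,k\rangle$ does not depend on $k$, which excludes (D2). ∎

## 5 The learning algorithm

### 5.1 Learning in polynomial time

The algorithm uses two further procedures, **Hypothesis** and **Process**, which are described in Sections 5.2 and 5.3.

> **Algorithm LearnDOCA**
>
> 1. Set $N=1$ and $S=\{\varepsilon\}$.
> 2. Start a *round*: build $T$, choose $R$, and initialise all candidates afresh.
> 3. While every border word has a live candidate:
>    - Ask an equivalence query with $\mathcal B=$ Hypothesis. If the teacher accepts, return $\mathcal B$.
>    - Call Process on the counterexample. If this call invokes Refine, go to line 2.
> 4. Let $u$ be a border word with no live candidate. If some splice $v\prec u$ satisfies $v\approx u$, call Refine. Otherwise, double $N$. Go to line 2.

We first derive the main theorem from a specification of the two procedures.

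**Lemma 10** (Specification). *Suppose every border word has a live candidate.*

1. *Hypothesis returns a DOCA of size at most $53nN^3$. It asks one membership query per state.*
2. *Given a counterexample $v$, Process asks $O(\log(|v|+2))$ membership queries. It then calls Refine, refutes a previously unrefuted rule, or discards a live candidate by (D2). Any word $s$ that it passes to Refine is a suffix of $v$.*

*Both procedures run in time polynomial in $n$, $N$, $|\Sigma|$ and, for Process, $|v|$, excluding the call to Refine.*

*Proof of Theorem 1.* The algorithm stops only when the teacher accepts, so it suffices to bound its work.

If $N$ is doubled in line 4, then $u$ is tight and has no live candidate. By Lemma 9, this requires $N<n$. Hence $N<2n$ throughout, and Lemma 10 bounds the size of every hypothesis by $424n^4$.

The words of length at most $384n^3$ reach at most $n(384n^3+1)$ configurations, so they form at most that many $\approx$-classes. Each call to Refine increases the number of these classes. There are therefore $O(n^4)$ such calls. Every round except the last ends with a call to Refine or a doubling, so there are $O(n^4)$ rounds.

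A round has at most $2nN$ candidates. While live, a candidate has at most $N^2|\Sigma|$ pairs $(w,a)$, each with at most $N^2(4N+1)+N$ rules. By Lemma 10, every equivalence query of a round except the last refutes a rule or discards a candidate. This gives $O(n^7|\Sigma|)$ equivalence queries per round, and $O(n^{11}|\Sigma|)$ in total.

We have $|S|=O(n^4)$. Each new element of $S$ consists of at most $D$ letters followed by an older element or a suffix of a counterexample. Its length is thus $m+O(n^7)$. Building $T$, testing splices and running Refine take polynomial time and $\mathrm{poly}(n,|\Sigma|)$ membership queries. Together with Lemma 10, this gives the stated bounds.

For targets with simple resets, allow only the reset rule $\pi=1$. For real-time targets, allow no reset rules. Take $\mathcal A$ to be smallest in the subclass. The proof of Lemma 9 needs only reset rules for the table lengths that occur in $\mathcal A$. The construction below creates a table of length $\pi$ only for a reset rule $\pi$, so the hypotheses stay in the subclass. ∎

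### 5.2 Constructing the hypothesis

Select one live candidate for each border word, and one unrefuted rule for each of its pairs $(w,a)$. The states of $\mathcal B$ are:

- the inner words, with $\varepsilon$ as the initial state;
- the triples $(u,w,\rho)$, where $u$ is a border word, $w$ belongs to the set $W$ of its selected candidate, and $\rho\in[0,2N-1]$.

Inner words will occur only with counter zero. We assign an *access word* to each configuration that can occur:
$$\mathrm{acc}(t,0)=t,\qquad\mathrm{acc}\big((u,w,\rho),c\big)=\langle w,\,2Nc+\rho\rangle.$$
Here and below, the brackets refer to the candidate selected for $u$. An inner word $t$ is accepting if $t\in L$. A triple $(u,w,\rho)$ is accepting if $\langle w,0\rangle\in L$.

The transitions on a letter $a$ are as follows.

- **(T1)** From $(t,0)$, go to $(t\cdot a,0)$ if $t\cdot a$ is inner. If $t\cdot a$ is a border word $u$, go to $((u,\varepsilon,N),1)$. In both cases the new access word is $t\cdot a$.
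- **(T2)** From $((u,w,\rho),0)$, go to $([\langle wa,\rho\rangle],0)$.
- **(T3)** From $(u,w,\rho)$ with a positive counter, if the selected rule is the shift $(w',j)$, go to state $(u,w',(\rho+j)\bmod2N)$ and add $\lfloor(\rho+j)/2N\rfloor$ to the counter.
- **(T4)** From $(u,w,\rho)$ with a positive counter, if the selected rule is the reset $\pi$, apply the table with entries $g_i=[\langle wa,(2Ni+\rho)\bmod\pi\rangle]$ for $i\in[0,\pi-1]$.

The unused transitions from inner words with a positive counter are self-loops of effect zero.

*Proof of Lemma 10, item 1.* By (1), the targets in (T2) and (T4) are inner words. The update in (T3) lies in $\{-1,0,1\}$ because $|j|\le2N$. So $\mathcal B$ is a DOCA. Its tables have length at most $N$, and its number of states is at most
$$n(48N^3+1)+2n\cdot N^2\cdot2N\le53nN^3.$$
The construction takes polynomial time, and queries are needed only to determine the accepting states. ∎

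### 5.3 Processing a counterexample

*Proof of Lemma 10, item 2.* Let $v$ be a counterexample, and let $\gamma_i=\mathcal B(v[0,i])$. Let $b_i$ be the answer to the membership query
$$\mathrm{acc}(\gamma_i)\;v[i,|v|].$$
Then $b_0$ is the correct answer for $v$.

Suppose first that $b_{|v|}$ differs from the verdict of $\mathcal B$ on $v$. The state of $\gamma_{|v|}$ cannot be an inner word, so its access word has the form $\langle w,k\rangle$. This word differs in membership from $\langle w,0\rangle$. Process discards the candidate by (D2).

Otherwise $b_0\ne b_{|v|}$, and binary search finds $i$ with $b_i\ne b_{i+1}$. Let $a$ be the $(i+1)$-th letter of $v$, and let $s=v[i+1,|v|]$. Then $s$ separates $\mathrm{acc}(\gamma_i)\,a$ from $\mathrm{acc}(\gamma_{i+1})$. We distinguish cases according to the transition taken. In the last two cases, $\mathrm{acc}(\gamma_i)=\langle w,k\rangle$ with $k\ge2N$, because the counter is positive.

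- **Case (T1).** The word $s$ separates $ta$ from $t\cdot a=[ta]$. Call Refine.
- **Case (T2).** The word $s$ separates $\langle wa,\rho\rangle$ from $[\langle wa,\rho\rangle]$. By (1), we may call Refine.
- **Case (T3).** The word $s$ separates $\langle wa,k\rangle$ from $\langle w',k+j\rangle$. This refutes the selected shift rule.
- **Case (T4).** Put $v'=\langle wa,k\bmod\pi\rangle$. The word $s$ separates $\langle wa,k\rangle$ from $[v']$. Query $v's$. If $s$ separates $\langle wa,k\rangle$ from $v'$, the selected reset rule is refuted. If not, $s$ separates $v'$ from $[v']$, and by (1) we may call Refine.

The counter of $\mathcal B$ never exceeds $|v|$ on this run. All queried words therefore have polynomial length. ∎

## 6 Difficulty in learning a small DOCA

Given a DOCA, we can simulate a teacher for its language. By Proposition 4, breadth-first search on pairs of configurations answers an equivalence query in polynomial time. It also returns a minimal counterexample, which has polynomial length. Theorem 1 thus has the following consequence.

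**Corollary 11.** *Given a DOCA, one can compute in polynomial time an equivalent DOCA of size $O(n^4)$, where $n$ is the least size of an equivalent DOCA.*

We now show that the exponent cannot be brought below $2$. We use the following result.

**Proposition 12** (Zuckerman [14]). *For every $\eta>0$, it is $\mathsf{NP}$-hard to approximate the chromatic number of a graph with $K$ vertices within a factor of $K^{1-\eta}$.*

Let $G$ be a graph with vertex set $[0,K-1]$ and chromatic number $\chi$. We may assume that $G$ has an edge and no isolated vertices. The alphabet consists of the vertices, four letters $\mathtt a,\mathtt b,\mathtt c,\#$, and a letter $(u_1,u_2)$ for each ordered pair of adjacent vertices.

The language $L_G$ consists of the following words, for every vertex $v$ and every $j\ge0$ with $j\equiv v\pmod K$:

- the word $v\,\mathtt a^j\mathtt c^K$;
- the words $v\,\mathtt a^j\mathtt c^K(u_1,u_2)\,\mathtt b^{\sigma j}\#$, where $\sigma\in\{1,2\}$ and $v=u_\sigma$.

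Non-adjacent vertices can share the states that read $\mathtt c^K$, because the counter remembers the vertex modulo $K$. Adjacent vertices cannot, because each would have to count twice as fast as the other.

**Lemma 13.** *From a proper colouring of $G$ with $r$ colours, one can construct in polynomial time a real-time DOCA for $L_G$ with at most $5Kr$ states.*

*Proof.* Each colour has a cycle of $K$ states for reading $\mathtt a^j$ and a chain of $K$ states for reading $\mathtt c^K$. The letter $v$ enters the cycle of its colour at residue $v$. Each $\mathtt a$ increments the counter and lowers the residue by one modulo $K$. The chain can be entered only from residue zero. It leaves the counter unchanged, and its last state is accepting.

At the end of a chain, the letter $(u_1,u_2)$ is allowed only if some $u_\sigma$ has the colour of that chain. Such a $\sigma$ is unique, since the colouring is proper. The automaton then enters a cycle of $\sigma K$ states, shared by all colours, at residue $u_\sigma$. Each block of $\sigma$ letters $\mathtt b$ decrements the counter and lowers the residue by one. A $\mathtt b$ read at counter zero is rejected.

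The letter $\#$ leads to an accepting state only between blocks, and only when both the counter and the residue are zero. This checks that there were $\sigma j$ letters $\mathtt b$ and that $j\equiv u_\sigma\pmod K$, which means $v=u_\sigma$. All other transitions lead to a rejecting sink.

The number of states is $2Kr+3K+3\le5Kr$, as $r\ge2$. ∎

**Lemma 14.** *Every DOCA $\mathcal B$ for $L_G$ has at least $K\chi$ states.*

*Proof.* Fix a vertex $v$ and a letter $e=(u_1,u_2)$ with $v=u_\sigma$. For $j\equiv v\pmod K$, the only accepted continuation of $v\,\mathtt a^j\mathtt c^Ke$ is $\mathtt b^{\sigma j}\#$. These words therefore reach pairwise distinct configurations.

It follows that the run on $v\,\mathtt a\mathtt a\mathtt a\cdots$ never repeats a configuration. So it is eventually plain, and it eventually follows a cycle of positive effect. Choose a common multiple $p$ of $K$ and the lengths of these cycles, over all vertices. For each $v$, there are then $j_v\equiv v\pmod K$, $c_v>K+1$ and $d_v\ge1$ such that
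$$\mathcal B(v\,\mathtt a^{j_v+kp})=(q_v,\;c_v+kd_v)\qquad\text{for all }k\ge0.$$

The runs on $\mathtt c^Ke$ from these configurations are plain. Indeed, a first reset would occur at the same step for every $k$, leaving only finitely many possible final configurations. Let $q_{v,i}$ be the state after $\mathtt c^i$, for $i\in[0,K]$. It does not depend on $k$.

**Claim 1.** *If $i>i'$, then $q_{v,i}\ne q_{v',i'}$ for all vertices $v,v'$.*

Reading $\mathtt c^{K-i}$ by plain steps takes the first state to the accepting state $q_{v,K}$. It takes the second to $q_{v',K-i+i'}$, which is not accepting. This proves the claim.

**Claim 2.** *If $u$ and $v$ are adjacent, then $q_{u,i}\ne q_{v,i}$.*

Suppose the two states are equal. Reading $\mathtt c^{K-i}(u,v)$ by plain steps takes both to the same state $q$. For $w\in\{u,v\}$, we obtain configurations $(q,C_k)$ with $C_k=kd_w+O(1)$. The only word accepted from $(q,C_k)$ is $\mathtt b^{t_k}\#$, where
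$$t_k=\sigma_w(j_w+kp),\qquad\sigma_u=1,\quad\sigma_v=2.$$
Here and below, the implied constants do not depend on $k$.

Let $Z(C)$ be the first time at which the run on $\mathtt b\mathtt b\mathtt b\cdots$ from $(q,C)$ has counter zero, or $\infty$ if there is none. We show that $t_k=Z(C_k)+O(1)$.

If $t_k\ge Z(C_k)$, then the configuration at time $Z(C_k)$ has counter zero and accepts exactly the word $\mathtt b^{t_k-Z(C_k)}\#$. There are finitely many configurations with counter zero, so $t_k\le Z(C_k)+O(1)$. In particular, $Z(C_k)\to\infty$. Hence following $\delta_1$ on $\mathtt b$ from $q$ never meets a reset. It eventually enters a cycle, say of length $\lambda$ and effect $-\mu$.

Let $P$ be a common multiple of all table lengths. Suppose $k$ is large and $t_k+\lambda P<Z(C_k)$. At times $t_k$ and $t_k+\lambda P$, the run has the same state and positive counter values that are congruent modulo $P$. The letter $\#$ leads to the same state from both, so $\mathtt b^{t_k+\lambda P}\#$ is accepted too. This is impossible, and hence $Z(C_k)\le t_k+\lambda P$ for large $k$.

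Thus $Z(C_k)$ is finite for large $k$, which forces $\mu>0$ and $Z(C)=(\lambda/\mu)C+O(1)$. Letting $k\to\infty$ gives $\sigma_wp/d_w=\lambda/\mu$. The right-hand side depends only on $q$, so $d_v=2d_u$. The same argument with the letter $(v,u)$ gives $d_u=2d_v$, a contradiction. This proves the claim.

By Claim 2, each map $v\mapsto q_{v,i}$ is a proper colouring and so uses at least $\chi$ states. By Claim 1, different values of $i$ use disjoint sets of states. ∎

*Proof of Theorem 2.* We may assume $\eta\le1$. Suppose a polynomial-time algorithm always returns at most $Cn^{2-\eta}$ states. Apply Lemma 13 to the colouring of $G$ with $K$ distinct colours, and run the algorithm on the resulting automaton. Let its output have $s$ states.

Lemma 14 gives $s\ge K\chi\ge\chi^2$. Lemma 13, applied to an optimal colouring, gives $n\le5K\chi$. Hence
$$\chi\le\sqrt s\le\sqrt C\,(5K\chi)^{1-\eta/2}\le5\sqrt C\,K^{1-\eta/2}\chi.$$
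For large $K$, this approximates $\chi$ within a factor of $K^{1-\eta/4}$. By Proposition 12, $\mathsf P=\mathsf{NP}$.

Finally, a polynomial-time learner with hypotheses of size $O(n^{2-\eta})$ would yield such an algorithm. We would run it against the simulated teacher, whose counterexamples are minimal and of polynomial length. ∎

## 7 Conclusion

DOCAs, with or without $\varepsilon$-transitions, are learnable in polynomial time in Angluin's original model. Since counterexamples may be arbitrary, the standard replacement of equivalence queries by random sampling [1] applies. Hence DOCAs are also PAC-learnable with membership queries.

Three questions remain. The first is to close the gap between the exponents $2$ and $4$ for the output size. The second is whether Theorem 2 holds over a fixed alphabet. The third is to reduce the number of queries, which is still too large for practical use. Our learner discards all its rules at the end of each round, and reusing them is a natural place to start.
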